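\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\title{Hypercyclic algebras for convolution operators: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{abstract}
We give one short proof of both parts of Bayart's theorem on hypercyclic algebras for convolution operators. It characterizes the existence of such an algebra for $\phi(D)$ whenever $|\phi(0)|\leq 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on an $F$-algebra $X$, that is, on a complete metrizable complex topological algebra. A vector $x\in X$ is hypercyclic for $T$ if its orbit $\{T^nx;\ n\geq 0\}$ is dense. Since $T$ need not respect the product of $X$, the orbit of $x$ says little about that of $x^2$. One may therefore ask whether $T$ has a \emph{hypercyclic algebra}: a nonzero subalgebra of $X$ all of whose nonzero elements are hypercyclic.

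\subsection{Convolution operators}

The operators on $H(\CC)$ which commute with translations are the operators $\phi(D)$, where $D$ is differentiation and $\phi$ is entire of exponential type. By a theorem of Godefroy and Shapiro \cite{GS}, they are hypercyclic unless $\phi$ is constant. Translations have no hypercyclic algebra \cite{ACPS}, whereas $D$ has one, as Shkarin \cite{Shk} and Bayart and Matheron \cite{BM} discovered. After B\`es, Conejero and Papathanasiou \cite{BCP} had found further examples, such as $\cos(D)$, Bayart obtained the following result.

\begin{theorem}[{\cite[Theorem 1.1]{Bay}}]\label{thm:bayart}
Suppose that $\phi$ is entire, nonconstant and of exponential type.
\begin{enumerate}
\item If $|\phi(0)|<1$, then $\phi(D)$ has a hypercyclic algebra exactly when $\phi$ is not a multiple of an exponential function.
\item If $|\phi(0)|=1$, if $\phi$ is of subexponential growth, and if $\phi'(0)\neq 0$ or the order of $\phi$ is less than $1/2$, then $\phi(D)$ has a hypercyclic algebra.
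\end{enumerate}
\end{theorem}

Here a multiple of an exponential function is a function $ce^{az}$ with $a,c\in\CC$, and subexponential growth means that $\phi(z)=O(e^{\veps|z|})$ for every $\veps>0$.

In \cite{Bay}, each part has its own construction. The second one requires suitable eigenvalues of large modulus. They are located by means of two theorems on the growth of entire functions, on half-lines and on half-planes, followed by an inductive argument by contradiction. B\`es, Ernst and Prieto \cite{BEP} developed this method to cover all nonconstant $\phi$ of subexponential growth with $|\phi(0)|=1$, and they gave several other sufficient conditions in the unimodular case.

We show that the second construction, the induction and the growth theorems can all be dispensed with. A single argument, which needs from complex analysis only power series and Liouville's theorem, proves the following stronger statement.

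\begin{theorem}\label{thm:main}
Suppose that $\phi$ is entire and of exponential type, with $|\phi(0)|\leq 1$. Then $\phi(D)$ has a hypercyclic algebra if and only if $\phi$ is not a multiple of an exponential function.
\end{theorem}

This contains Theorem \ref{thm:bayart}, because a nonconstant function $ce^{az}$ is never of subexponential growth. We have not found the case $|\phi(0)|=1$ of this characterization in the literature. We do not treat the case $|\phi(0)|>1$, for which partial results are given in \cite{Bay} and \cite{BCJP}.

\subsection{Strategy of the proof and plan of the paper}

Several ingredients come from earlier work. We perturb a sum of exponentials as in \cite{BCP}, and we control the mixed terms of the highest power by the convexity of $\log|\phi|$ on a segment, as in \cite[Section 2]{Bay}. The smallness of the coefficients of the perturbation is used to absorb eigenvalues of modulus greater than $1$, as in \cite[Theorem 1.3]{BEP} and \cite[Theorem 3.1]{BCJP}. The former result is the closest to ours. It already uses a segment issuing from the origin, but it assumes that $\phi''(0)\phi(0)\neq\phi'(0)^2$ and that $\{|\phi|<1\}$ contains arbitrarily long progressions $a,2a,\dots,ma$.

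Our main observation is that the first nonlinear term in the Taylor series of $\log\phi$, whatever its degree, supplies all the segments that are needed (Lemma \ref{lem:local}). Thus the case $|\phi(0)|=1$ is decided in an arbitrarily small neighbourhood of the origin, and the growth of $\phi$ is irrelevant.

Theorem \ref{thm:main} is proved in Section \ref{sec:segments}. Section \ref{sec:dense} is a complement: it shows that the same perturbation yields dense and infinitely generated algebras, with no further estimate.

We shall use the Baire argument of Bayart and Matheron \cite[Chapter 8]{BM} in the following form.

\begin{lemma}\label{lem:baire}
Let $X$ be a separable $F$-algebra and let $T\in\mathcal L(X)$. Suppose that, for every $m\geq 1$ and all nonempty open sets $U,V\subset X$, there is a sequence $(u_N)$ converging to a point of $U$ such that $T^N(u_N^m)$ converges to a point of $V$ and $T^N(u_N^n)\to 0$ for $1\leq n<m$. Then $T$ has a hypercyclic algebra.
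\end{lemma}

\begin{proof}
Fix a basis $(V_j)_{j\geq 1}$ of nonempty open subsets of $X$. For integers $m,s\geq 1$, let $K_{m,s}$ be the compact set of polynomials $z^m+\sum_{n=1}^{m-1}a_nz^n$ with all $|a_n|\leq s$, and put
\[
G_{m,s,j}=\{u\in X;\ \forall P\in K_{m,s},\ \exists N\geq 1,\ T^N(P(u))\in V_j\}.
\]
This set is open, by continuity of the maps $(u,P)\mapsto T^N(P(u))$ and compactness of $K_{m,s}$. It is dense: if $(u_N)$ is associated with $m$, $U$ and $V_j$, then $T^N(P(u_N))$ converges to one point of $V_j$ uniformly for $P\in K_{m,s}$, so that $u_N\in U\cap G_{m,s,j}$ for large $N$. By Baire's theorem, some $u$ belongs to every $G_{m,s,j}$. For each polynomial $P\neq 0$ with $P(0)=0$, the vector $P(u)$ is then a nonzero multiple of a hypercyclic vector, hence is hypercyclic.
\end{proof}

\section{Eigenvalues along segments}\label{sec:segments}

\subsection{A general result}

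We work in the setting of \cite[Section 2]{Bay}, which isolates the three properties of the functions $e^{\lambda z}$ that matter.

\begin{theorem}\label{thm:general}
Let $T$ be a continuous operator on a separable commutative $F$-algebra $X$. Let $\phi$ be an entire function, not a multiple of an exponential function, with $|\phi(0)|\leq 1$. Suppose that a map $E:\CC\to X$ has the following properties:
\begin{enumerate}
\item $TE(\lambda)=\phi(\lambda)E(\lambda)$ for $\lambda\in\CC$;
\item $E(\lambda+\mu)=E(\lambda)E(\mu)$ for $\lambda,\mu\in\CC$;
\item $E(\Lambda)$ spans a dense subspace of $X$ whenever $\Lambda\subset\CC$ has an accumulation point.
\end{enumerate}
Then $T$ has a hypercyclic algebra.
\end{theorem}

These assumptions are in force throughout the subsection. We write $\psi=\log|\phi|$, a continuous function from $\CC$ to $[-\infty,+\infty)$. Our first lemma should be compared with \cite[Lemma 2.2]{Bay} and \cite[Lemma 2.3]{BEP}, where the segment starts from a point at which $(\log\phi)''$ does not vanish.

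\begin{lemma}\label{lem:local}
If $\phi(w)\neq 0$, there are $\xi,\zeta\neq 0$ such that, on $[0,1]$, the function $t\mapsto\psi(w+t\xi)$ is strictly increasing and strictly convex, and the function $t\mapsto\psi(w+t\zeta)$ is strictly decreasing.
\end{lemma}

\begin{proof}
A holomorphic logarithm of $\phi$ near $w$ is not affine. Hence, for small $z$,
\[
\psi(w+z)=\psi(w)+\operatorname{Re}(az+bz^p+\cdots),\qquad p\geq 2,\quad b\neq 0,
\]
where the dots stand for the terms of higher degree of a convergent power series. The $p$ solutions of $b\xi^p=1$ add up to zero, so one of them satisfies $\operatorname{Re}(a\xi)\geq 0$. For this solution, the first two derivatives of
\[
\psi(w+t\xi)=\psi(w)+\operatorname{Re}(a\xi)\,t+t^p+\cdots
\]
are positive on some interval $(0,\delta]$, and it remains to replace $\xi$ by $\delta\xi$. The same argument, applied to $-\psi$, gives $\zeta$.
\end{proof}

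\begin{lemma}\label{lem:chord}
There are $\zeta,w\neq 0$ such that $\psi<0$ on $(0,\zeta]$, $\psi(w)>0$ and
\begin{equation}\label{eq:chord}
\psi(tw)<t\psi(w)\quad\text{for }0<t<1.
\end{equation}
\end{lemma}

\begin{proof}
If $\psi(0)=0$, apply Lemma \ref{lem:local} at the origin and take $w=\xi$. If $\psi(0)<0$, any small $\zeta\neq 0$ will do. By Liouville's theorem, $\psi(z)>0$ for some $z$. Let $r$ be the smallest number in $[0,1]$ such that $\psi(rz)\geq r\psi(z)$, and put $w=rz$. Then $r>0$, so that $\psi(w)>0$, and $\psi(tw)<tr\psi(z)\leq t\psi(w)$ for $0<t<1$.
\end{proof}

We can now construct the perturbation.

\begin{proposition}\label{prop:key}
Let $m\geq 1$ and let $V\subset X$ be open and nonempty. There are a dense subspace $Y$ of $X$ and a sequence $v_N\to 0$ such that $T^N(v_N^m)$ converges to a point of $V$, whereas
\[
T^N(f_1\cdots f_k\,v_N^d)\to 0
\]
whenever $k\geq 0$, $0\leq d<m$, $1\leq k+d\leq m$ and $f_1,\dots,f_k\in Y$.
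\end{proposition}

\begin{proof}
Take $\zeta$ and $w$ from Lemma \ref{lem:chord}. Lemma \ref{lem:local} gives a nondegenerate segment $\Lambda$ issuing from $w$ on which $\psi$ is positive and strictly convex. Call a tuple $(\lambda_1,\dots,\lambda_d)$ \emph{diagonal} if $d=m$ and all its entries are equal. If $\Lambda$ is short enough, every nondiagonal tuple of points of $\Lambda$ with $1\leq d\leq m$ satisfies
\begin{equation}\label{eq:key}
\psi\Big(\gamma+\frac{\lambda_1+\cdots+\lambda_d}{m}\Big)<\frac{\psi(\lambda_1)+\cdots+\psi(\lambda_d)}{m}
\end{equation}
for $\gamma=0$. Indeed, for $d=m$ this is strict convexity. For $d<m$ it holds at $(w,\dots,w)$, by \eqref{eq:chord} with $t=d/m$, and therefore near that point.

By (3), $V$ contains a vector $g=\sum_{\lambda\in F}b_\lambda E(\lambda)$ with $F\subset\Lambda$ finite. Only finitely many of the above tuples have their entries in $F$. Hence there is $\veps\in(0,1)$ such that they satisfy \eqref{eq:key} for all $\gamma\in[0,\veps\zeta]$. For $d=0$, the inequality reads $\psi(\gamma)<0$, and it holds for $\gamma\in(0,\veps\zeta]$. Choose complex numbers $c_\lambda(N)$ with $c_\lambda(N)^m=b_\lambda\phi(\lambda)^{-N}$, and put
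\[
Y=\operatorname{span}\{E(\gamma);\ \gamma\in(0,\veps\zeta/m]\},
\qquad
v_N=\sum_{\lambda\in F}c_\lambda(N)E(\lambda/m).
\]
Then $Y$ is dense by (3), and $v_N\to 0$ because $|c_\lambda(N)|=|b_\lambda|^{1/m}e^{-N\psi(\lambda)/m}$.

Let $1\leq k+d\leq m$ and $f_1,\dots,f_k\in Y$. By (2), the product $f_1\cdots f_k\,v_N^d$ is a finite linear combination, with coefficients independent of $N$, of terms
\[
c_{\lambda_1}(N)\cdots c_{\lambda_d}(N)E(\mu),\qquad \mu=\gamma+\frac{\lambda_1+\cdots+\lambda_d}{m},
\]
where $\lambda_i\in F$, $\gamma\in[0,\veps\zeta]$, and $\gamma\neq 0$ if $d=0$. By (1), $T^N$ maps such a term to $E(\mu)$ times a scalar of modulus
\[
|b_{\lambda_1}\cdots b_{\lambda_d}|^{1/m}\exp\Big(N\Big[\psi(\mu)-\frac{\psi(\lambda_1)+\cdots+\psi(\lambda_d)}{m}\Big]\Big).
\]
By \eqref{eq:key}, this tends to zero unless the tuple is diagonal. Diagonal tuples occur only in $v_N^m$, and their contribution to $T^N(v_N^m)$ is $\sum_{\lambda\in F}c_\lambda(N)^m\phi(\lambda)^NE(\lambda)=g$.
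\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Given $m$, $U$ and $V$, take $Y$ and $(v_N)$ from Proposition \ref{prop:key} and choose $f\in U\cap Y$. By the binomial formula, the sequence $u_N=f+v_N$ has the properties required in Lemma \ref{lem:baire}.
\end{proof}

\subsection{Application to convolution operators}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\phi$ is not a multiple of an exponential function. We apply Theorem \ref{thm:general} with $X=H(\CC)$, $T=\phi(D)$ and $E(\lambda)(z)=e^{\lambda z}$. Properties (1) and (2) are immediate, and (3) is classical \cite{GS}. Indeed, if a continuous linear form $L$ vanishes on $E(\Lambda)$, then the zeros of the entire function $\lambda\mapsto L(E(\lambda))=\sum_n L(z^n)\lambda^n/n!$ have an accumulation point. Hence $L(z^n)=0$ for all $n$, so $L=0$, and the Hahn--Banach theorem gives (3).

The converse is the observation of \cite{ACPS}. If $\phi(z)=ce^{az}$ and $f\in H(\CC)$, then $T^N(f^2)=c^Nf(\cdot+Na)^2$ is the square of an entire function. By Rouch\'e's theorem, an entire function $h$ with $|h(z)-z|<1$ on the unit circle has a simple zero, so it is not a square. Thus $f^2$ is never hypercyclic. But a subalgebra of $H(\CC)$ which contains $f\neq 0$ also contains $f^2\neq 0$.
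\end{proof}

\section{Dense and infinitely generated algebras}\label{sec:dense}

Large hypercyclic algebras for convolution operators were constructed in \cite{BP}, in \cite[Theorem 6.3]{Bay} and in \cite[Theorem 1.8]{BEP}. We follow the Baire scheme of \cite{BP} and \cite[Proposition 6.1]{Bay}. However, instead of designing a perturbation for each generator, we use powers of the same $v_N$. This is Kronecker's classical substitution, which reduces polynomials in several variables to polynomials in one variable.

\begin{theorem}\label{thm:dense}
Under the assumptions of Theorem \ref{thm:general}, $T$ has a dense hypercyclic algebra which is not finitely generated. In particular, the algebra in Theorem \ref{thm:main} may be chosen with these properties.
\end{theorem}

\begin{proof}
Let $n\geq 1$ and let $A$ be a finite nonempty set of nonzero multi-indices $\alpha=(\alpha_1,\dots,\alpha_n)$. Fix an integer $q$ greater than all their entries. The numbers $\ell(\alpha)=\sum_i\alpha_iq^{i-1}$, $\alpha\in A$, are positive and distinct; let $m=\ell(\beta)$ be the largest of them. For an integer $s\geq 1$, denote by $K_{A,s}$ the compact set of polynomials $\sum_{\alpha\in A}a_\alpha z^\alpha$ with $a_\beta=1$ and all $|a_\alpha|\leq s$. With $(V_j)$ as in the proof of Lemma \ref{lem:baire}, and for the same reason as there, the set
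\[
G_{A,s,j}=\{u\in X^{\NN};\ \forall P\in K_{A,s},\ \exists N\geq 1,\ T^N(P(u_1,\dots,u_n))\in V_j\}
\]
is open in $X^{\NN}$, where $\NN=\{1,2,\dots\}$.

To see that it is dense, apply Proposition \ref{prop:key} to $m$ and $V_j$, and take any $f$ in the dense set $Y^{\NN}$. Put
\[
u_i(N)=f_i+v_N^{\,q^{i-1}}\quad(i\leq n),\qquad u_i(N)=f_i\quad(i>n),
\]
so that $u(N)\to f$. For $\alpha\in A$, the product $u(N)^\alpha=u_1(N)^{\alpha_1}\cdots u_n(N)^{\alpha_n}$ is the sum of $v_N^{\ell(\alpha)}$ and of terms $f_{i_1}\cdots f_{i_k}v_N^d$ with $k\geq 1$ and $k+d\leq\ell(\alpha)\leq m$. Hence $T^N(u(N)^\alpha)$ tends to a point of $V_j$ if $\alpha=\beta$, and to zero otherwise. It follows that $u(N)\in G_{A,s,j}$ for large $N$.

The sets $\{u\in X^{\NN};\ \exists i,\ u_i\in V_j\}$ are also open and dense. Choose $u$ in all of them and in all the sets $G_{A,s,j}$. The algebra generated by the $u_i$ is dense. If $P$ is a nonzero polynomial without constant term, taking for $A$ the set of its exponents shows that $P(u)$ is hypercyclic, and in particular nonzero. Consequently, $u_{n+1}$ never belongs to the algebra generated by $u_1,\dots,u_n$, and our algebra is not finitely generated.
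\end{proof}

\end{document}
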